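\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\galt}{g_{\mathrm{alt}}}
\newcommand{\gs}{g_{\mathrm{surf}}}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\Isom}{\operatorname{Isom}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Alternating projections and representations]{On alternating projections and representations of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every knot has a checkerboard colourable alternating diagram on some closed surface in the $3$-sphere. We prove that the genus of the surface cannot be bounded for hyperbolic knots, even when the surface is allowed to be knotted. To do this we bound the genus from below by the difference in dimension of two spaces of cocycles, attached to a representation of the knot group in which meridians act on hyperbolic space as point reflections. The bound grows linearly on connected sums of all but the simplest torus knots. We also determine the warping span, another measure of the failure to alternate, for all knots: it takes the same value on every non-alternating knot.
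\end{abstract}

\maketitle

\section{Introduction}

All knots below lie in $S^3$, and a \emph{projection surface} is a closed, connected surface embedded in $S^3$.

A knot isotoped into a collar $\Sigma\times[-1,1]$ of a projection surface has a diagram on $\Sigma$. We call the diagram \emph{alternating} if it has at least one crossing and the knot passes alternately over and under. It is \emph{cellular} if its complementary regions are disks, and \emph{colourable} if they admit a checkerboard colouring. Cellular alternating diagrams are colourable. Some such condition is needed, since any knot can be drawn, with a single kink, on the boundary of its own tubular neighbourhood.

\begin{definition}
The alternating genus $\galt(K)$ is the least genus of a Heegaard surface of $S^3$ on which $K$ has a cellular alternating diagram. We write $\gs(K)$ for the least genus of an arbitrary projection surface on which $K$ has a colourable alternating diagram.
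\end{definition}

Both numbers vanish exactly on alternating knots. Turaev's construction \cite{Turaev,DFKLS} gives a cellular alternating diagram on a Heegaard surface, so
\[\gs(K)\le \galt(K)\le g_T(K)\]
where $g_T$ is the Turaev genus. Alternating diagrams on Heegaard tori were studied by Adams \cite{Adams}, and those on general surfaces by Hayashi \cite{Hayashi}, Ozawa \cite{Ozawa}, and Howie and Purcell \cite{HP}.

The Turaev genus has lower bounds coming from Khovanov homology and knot Floer homology. These do not apply to $\galt$, since Lowrance found knots of alternating genus one whose Turaev genus is arbitrarily large \cite{Lowrance}. In the other direction, Adams showed that a prime satellite knot has $\galt\ge 2$. We know of no published obstruction which gives more than this, and Lowrance's comparison of alternating distances leaves open how large the alternating genus can be. Adams' obstruction also disappears once the surface may be knotted, as every Whitehead double has a colourable alternating diagram with two crossings on its companion torus. We consider the problem in its strongest form.

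\begin{question}\label{q:main}
Is there an integer $g$ such that every hyperbolic knot has a colourable alternating diagram on some projection surface of genus at most $g$?
\end{question}

Our first result answers this in the negative.

\begin{theorem}\label{thm:hyperbolic}
For each $k\ge1$ there is a hyperbolic knot $K$ with $\gs(K)\ge k/3$ and $\galt(K)\ge 2k/3$.
\end{theorem}

The obstruction comes from representations. Let $G$ be the group of $K$, let $\mu$ be a meridian, and let $\varepsilon\colon G\to\{\pm1\}$ be the homomorphism with $\varepsilon(\mu)=-1$. Regard $\Isom(\bH^n)$ as a subgroup of $O(n,1)$.

\begin{definition}\label{def:uv}
A point reflection representation is a homomorphism $\rho\colon G\to \Isom(\bH^n)$, $n\ge1$, for which $\rho(\mu)$ is the geodesic symmetry about a point. Let $V$ and $U$ denote $\bR^{n,1}$ with $G$ acting by $\rho$ and by $\varepsilon\rho$ respectively. We write $v(\rho)$ and $u(\rho)$ for the dimensions of the spaces of $1$-cocycles on $G$, with values in $V$ and in $U$ respectively, which vanish on $\mu$.
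\end{definition}

When $n=2$ these are the representations in $PSL_2(\bR)$ for which meridians have trace zero. The numbers $u(\rho)$ and $v(\rho)$ can be computed by linear algebra from any presentation of $G$.

\begin{theorem}\label{thm:bound}
Let $\rho\colon G\to\Isom(\bH^n)$ be a point reflection representation of the group of a knot $K$. Then

$(1)$ $u(\rho)-v(\rho)\le (n+1)\,\gs(K)$;

$(2)$ $u(\rho)\le (n+1)\,\galt(K)$.
\end{theorem}

For an alternating knot and $n=2$ there is nothing to measure. Indeed, Boyer, Gordon and Watson proved that an orientation-preserving action of an alternating knot group on the circle in which $\mu^2$ acts trivially has image of order at most two \cite{BGW}. Their argument rests on the fact that, at each crossing, the generator attached to the overpass lies between those attached to the two underpasses. Proposition \ref{prop:max} below is a weighted linear form of this betweenness. When all the weights are one it is the familiar maximum principle for Fox colourings of alternating diagrams.

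The maximum principle controls only the collar of the surface, and the two sides of a knotted surface can carry cocycles in any number. This is the reason for taking a difference in (1). A checkerboard surface makes $U$ and $V$ isomorphic outside the collar, and the contributions of the two sides cancel.

Both $u$ and $v$ are additive under connected sum, which leads to explicit examples.

\begin{theorem}\label{thm:sums}
Suppose that $k$ of the prime summands of $K$ are torus knots $T(p,q)$, or their mirror images, with $\frac1p+\frac1q<\frac12$. Then $\gs(K)\ge k/3$ and $\galt(K)\ge 2k/3$.
\end{theorem}

The Turaev genus is subadditive, so $\gs$ grows linearly on the connected sums of copies of $T(3,7)$. We make no claim that the constants are sharp. Note that the summands can be paired with their mirror images, so $\gs$ is also unbounded on slice knots.

There is a second alternating distance in \cite{Lowrance} for which no large values are found. Label the edges of an oriented planar diagram by integers, so that the label increases by one at each overpass and decreases by one at each underpass. The \emph{span} of the diagram is the difference between the largest and smallest labels, and $\spn(K)$ is the least span of a diagram of $K$. This invariant is due to Shimizu \cite{Shimizu}, who showed that $\spn(K)=1$ exactly when $K$ is non-trivial and alternating. For non-trivial $K$, Lowrance calls $\frac12(\spn(K)-1)$ the \emph{warping span}. Here the outcome is the opposite of Theorem \ref{thm:hyperbolic}, for an elementary reason.

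\begin{theorem}\label{thm:span}
A knot with a planar diagram of $c$ crossings has a planar diagram with at most $2c$ crossings and span at most two. In particular, every non-alternating knot has $\spn(K)=2$ and warping span $\frac12$.
\end{theorem}

\subsection*{Outline}
Background on point reflections and cocycles is collected in \S\ref{sec:prelim}. Theorem \ref{thm:bound} is proven in \S\ref{sec:bound}, and Theorems \ref{thm:sums} and \ref{thm:hyperbolic} are deduced from it in \S\ref{sec:examples}. The proof of Theorem \ref{thm:span}, which is independent of the rest, is in \S\ref{sec:span}.

\section{Point reflections and cocycles}\label{sec:prelim}

\subsection{Preliminaries on point reflections}\label{sub:reflections}
Let $\langle\,,\rangle$ be the form of signature $(n,1)$ on $\bR^{n,1}$, and let $\bH^n$ be the upper sheet of the hyperboloid $\langle x,x\rangle=-1$. For $x,y\in\bH^n$ we have
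\[-\langle x,y\rangle=\cosh d(x,y)\ge1.\]
The geodesic symmetry about $x$ is $s_x=-r_x$, where
\[r_x(w)=w+2\langle w,x\rangle x\]
is the linear reflection which negates $x$ and fixes $x^\perp$.

Let $\rho$ be a point reflection representation. By a \emph{meridian} we mean any conjugate of $\mu^{\pm1}$. Each meridian $m$ determines a point $x_m\in\bH^n$, and acts on $V$ by $s_{x_m}$ and on $U$ by $r_{x_m}$. Further,
\begin{equation}\label{eq:equivariance}
x_{\gamma m\gamma^{-1}}=\rho(\gamma)x_m\qquad\text{for all }\gamma\in G.
\end{equation}

For a real representation $E$ of a group $\Gamma$, let $Z^1(\Gamma;E)$ be the space of maps $z\colon\Gamma\to E$ satisfying $z(\gamma\delta)=z(\gamma)+\gamma z(\delta)$. Equivalently, $z$ is a cocycle when $w\mapsto \gamma w+z(\gamma)$ defines an affine action of $\Gamma$ on $E$. Set
\[Z_\mu(E)=\{z\in Z^1(G;E): z(\mu)=0\},\]
so that $u(\rho)=\dim Z_\mu(U)$ and $v(\rho)=\dim Z_\mu(V)$. A cocycle vanishes on $\mu$ if and only if it vanishes on $\mu^{-1}$, and conjugation by $\gamma$ gives an isomorphism from $Z_\mu(E)$ to $Z_{\gamma\mu\gamma^{-1}}(E)$. Thus $u(\rho)$ and $v(\rho)$ do not depend on the choice of meridian.

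\begin{lemma}\label{lem:scalar}
If $z\in Z_\mu(U)$ and $m$ is a meridian, then $z(m)$ is a real multiple of $x_m$.
\end{lemma}

\begin{proof}
Write $m=\gamma\mu^{\pm1}\gamma^{-1}$. The cocycle identity gives $z(m)=(1-r_{x_m})z(\gamma)$, and the image of $1-r_{x_m}$ is $\bR x_m$.
\end{proof}

\subsection{Restriction to the boundary}
For a connected complex $X$ with base point $b$ and a local system $E$, we use the natural identification $H^1(X,b;E)\cong Z^1(\pi_1(X,b);E)$. The next lemma is a based version of a standard consequence of duality.

\begin{lemma}\label{lem:half}
Let $W$ be a compact, connected, orientable $3$-manifold whose boundary $F$ is connected of genus $g$, and let $b\in F$. Let $E$ be an $r$-dimensional real representation of $\pi_1(W,b)$ preserving a non-degenerate symmetric bilinear form. Then the image of
\[Z^1(\pi_1(W,b);E)\to Z^1(\pi_1(F,b);E)\]
has dimension $rg$.
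\end{lemma}

\begin{proof}
Set $e=\dim H^0(F;E)$. As $E$ is self-dual, $\dim H^2(F;E)=e$, and so $\dim H^1(F;E)=r(2g-2)+2e$. In the exact sequence
\[H^1(W;E)\to H^1(F;E)\to H^2(W,F;E)\]
the two maps are dual to one another under Poincar\'e duality, and hence have the same rank. This rank is therefore $r(g-1)+e$. The image in the statement contains the space of all coboundaries on $\pi_1(F,b)$, which has dimension $r-e$. Its dimension is thus $r(g-1)+e+(r-e)=rg$.
\end{proof}

\section{Alternating diagrams on surfaces}\label{sec:bound}

In this section we prove Theorem \ref{thm:bound}. Fix a colourable alternating diagram $D$ of $K$ on a projection surface $\Sigma$ of genus $g$, and a point reflection representation $\rho\colon G\to\Isom(\bH^n)$.

Let $M$ be the exterior of $K$, and let $N=M\cap(\Sigma\times[-1,1])$. The closure $W$ of $M\setminus N$ has two components $W_\pm$, with $\partial W_\pm=\Sigma_\pm=\Sigma\times\{\pm1\}$. Choose the base point $b$ on $\Sigma_+$. We evaluate cocycles on loops in subspaces of $M$ through the homomorphisms induced by inclusion, which need not be injective.

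\subsection{Wirtinger generators}
Lift $D$ to a diagram $\widetilde D$ on the universal cover $\widetilde\Sigma$. An \emph{arc} of $D$ or $\widetilde D$ runs from one underpass to the next. Each arc $a$ of $\widetilde D$ determines a meridian $\mu_a\in\pi_1(N,b)$. It is the projection of the loop which starts at a fixed lift of $b$, travels in $\widetilde\Sigma\times\{1\}$ to a point above $a$, descends, encircles $a$ positively, and returns the same way. This is well-defined because $\widetilde\Sigma$ is simply connected. Exactly as for planar diagrams, we have the following.

\begin{itemize}
\item The group $\pi_1(N,b)$ is generated by $\pi_1(\Sigma_+,b)$ and the $\mu_a$. Indeed, a loop can be pushed up to $\Sigma_+$ at the cost of one meridian for each time that it passes beneath the knot.
\item For $\gamma\in\pi_1(\Sigma_+,b)$, acting as a deck transformation, $\gamma\mu_a\gamma^{-1}=\mu_{\gamma a}$.
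\item At a crossing of $\widetilde D$ where the arc $j$ passes over and the arcs $i,k$ end, $\mu_k=\mu_j^{\pm1}\mu_i\mu_j^{\mp1}$.
\end{itemize}

Take $\mu=\mu_{a_0}$ for some arc $a_0$, and write $x_a$ for $x_{\mu_a}$.

\subsection{A maximum principle}

\begin{proposition}\label{prop:max}
If $z\in Z_\mu(U)$ vanishes on $\pi_1(\Sigma_+,b)$, then it vanishes on $\pi_1(N,b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:scalar} there is a real function $f$ on the arcs of $\widetilde D$ such that $z(\mu_a)=f(a)x_a$. It suffices to show that $f=0$.

For $\gamma\in\pi_1(\Sigma_+,b)$ we have $z(\gamma)=0$, so \eqref{eq:equivariance} gives
\[z(\mu_{\gamma a})=\varepsilon(\gamma)\rho(\gamma)z(\mu_a)=\pm f(a)x_{\gamma a}.\]
Hence $|f|$ descends to a function on the finitely many arcs of $D$.

In the affine action on $U$ defined by $z$, the element $\mu_a$ acts by
\[A_a(w)=w+\bigl(2\langle w,x_a\rangle+f(a)\bigr)x_a,\]
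which is an involution. Consider a crossing of $\widetilde D$ with arcs $i,j,k$ as above. Whatever its sign, $A_k=A_jA_iA_j$. Also $x_k=s_{x_j}x_i$, so that $r_{x_j}x_i=-x_k$. Set
\[t=2\langle A_j(0),x_i\rangle+f(i)=2f(j)\langle x_j,x_i\rangle+f(i).\]
Then $A_iA_j(0)=A_j(0)+tx_i$, and therefore
\[f(k)x_k=A_k(0)=A_j\bigl(A_j(0)+tx_i\bigr)=t\,r_{x_j}x_i=-tx_k.\]
This yields the crossing relation
\begin{equation}\label{eq:crossing}
f(i)+f(k)=2\cosh d(x_i,x_j)\,f(j).
\end{equation}
In particular, $|f(i)|+|f(k)|\ge2|f(j)|$ at each crossing of $D$.

Let $S$ be the set of arcs of $D$ on which $|f|$ attains its maximum. The last inequality shows that if the overpass at a crossing belongs to $S$, then so do the arcs which end there. Since $D$ is alternating, each arc passes over exactly one crossing. Thus there are $|S|$ crossings whose overpass is in $S$, and they account for $2|S|$ ends of arcs, all belonging to arcs of $S$. But the arcs of $S$ have only $2|S|$ ends. It follows that every end of an arc of $S$ occurs at one of these crossings, and so the next arc along the knot is again in $S$. Hence $S$ contains all the arcs of $D$. As $f(a_0)=0$, the maximum of $|f|$ is zero.
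\end{proof}

\subsection{The two sides of the surface}
For $E=U$ or $V$, let $Y(E)$ be the space of cocycles in $Z^1(G;E)$ which vanish on $\pi_1(N,b)$. Since $\mu$ is carried by $N$, we have $Y(E)\subset Z_\mu(E)$.

\begin{lemma}\label{lem:sides}
The spaces $Y(U)$ and $Y(V)$ have the same dimension. If $\Sigma$ is a Heegaard surface, they are zero.
\end{lemma}

\begin{proof}
As $N$ is connected, $H^0(N,b;E)=0$. The exact sequence of the triple $(M,N,b)$ therefore reads
\[0\to H^1(M,N;E)\to H^1(M,b;E)\to H^1(N,b;E).\]
Together with excision, this gives
\[Y(E)\cong H^1(M,N;E)\cong H^1(W,\partial W;E).\]

Since $D$ is colourable, $K$ bounds a checkerboard surface in the interior of $\Sigma\times[-1,1]$. A loop in $W$ misses this surface, so it has even linking number with $K$. Thus $\varepsilon$ is trivial on loops in either component of $W$, and the local systems $U$ and $V$ are isomorphic over $W$. This proves the first assertion.

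If $\Sigma$ is a Heegaard surface, then $W$ is homotopy equivalent to a graph, and $H^1(W,\partial W;E)\cong H_2(W;E)=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:bound}}
Consider the restriction map
\[Z_\mu(U)\to Z^1(\pi_1(\Sigma_+,b);U).\]
By Proposition \ref{prop:max} its kernel is $Y(U)$. It factors through $Z^1(\pi_1(W_+,b);U)$, and $U$ preserves $\langle\,,\rangle$, so by Lemma \ref{lem:half} its image has dimension at most $(n+1)g$. Hence
\begin{equation}\label{eq:count}
u(\rho)\le\dim Y(U)+(n+1)g.
\end{equation}
Lemma \ref{lem:sides} gives $\dim Y(U)=\dim Y(V)\le v(\rho)$, and (1) follows.

For (2), suppose that $D$ is a cellular alternating diagram on a Heegaard surface. Direct each edge of $D$ from its over end to its under end. The boundary of each region is then coherently directed. Colouring a region according to whether this direction agrees with the orientation of $\Sigma$ shows that $D$ is colourable. So \eqref{eq:count} applies, and $Y(U)=0$ by Lemma \ref{lem:sides}.
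\qed

\section{Connected sums and hyperbolic knots}\label{sec:examples}

In this section we prove Theorems \ref{thm:sums} and \ref{thm:hyperbolic}. We take $n=2$ throughout.

\subsection{Torus knots}

\begin{lemma}\label{lem:torus}
If $\frac1p+\frac1q<\frac12$, the group of $T(p,q)$ has a point reflection representation $\rho$ with $u(\rho)\ge2$ and $v(\rho)\le1$.
\end{lemma}

\begin{proof}
We have $G=\langle c_1,c_2 : c_1^p=c_2^q\rangle$, and $h=c_1^p$ is central. A meridian is given by $\mu=\alpha\beta$, where $\alpha=c_1^s$, $\beta=c_2^t$ and $qs+pt=1$. As $s$ is prime to $p$ and $t$ is prime to $q$, the elements $\alpha,\beta,h$ generate $G$. The quotient $G/\langle h\rangle$ is the free product of cyclic groups of orders $p$ and $q$ generated by $\alpha$ and $\beta$.

There is a triangle in $\bH^2$ with vertices $y_\alpha,y_\beta,x$ and angles $\pi/p,\pi/q,\pi/2$. Its rotation group is the image of a representation $\rho$ such that $\rho(h)=1$, the elements $\alpha$ and $\beta$ act as rotations about $y_\alpha$ and $y_\beta$, and $\rho(\mu)=s_x$. This group is cocompact. So the orbit of $x$ spans $\bR^{2,1}$, and $V$ has no non-zero invariant vector.

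For $w\in x^\perp$, the coboundary $\gamma\mapsto\varepsilon(\gamma)\rho(\gamma)w-w$ lies in $Z_\mu(U)$. If it is zero, then $w$ is fixed by every $r_{x_m}$, so it is orthogonal to the orbit of $x$ and $w=0$. Thus $u(\rho)\ge2$.

Next let $z\in Z_\mu(V)$. Expanding $z(h\gamma)=z(\gamma h)$ shows that $z(h)$ is invariant, so $z(h)=0$. Since $\alpha^p=h^s$, we obtain
\[\bigl(1+\rho(\alpha)+\dots+\rho(\alpha)^{p-1}\bigr)z(\alpha)=0,\]
and pairing with $y_\alpha$ gives $\langle z(\alpha),y_\alpha\rangle=0$. Similarly $\langle z(\beta),y_\beta\rangle=0$. The condition $z(\mu)=0$ says that $z(\alpha)=-\rho(\alpha)z(\beta)$. Hence $z$ is determined by $z(\alpha)$, and $z(\alpha)$ is orthogonal to both $y_\alpha$ and $\rho(\alpha)y_\beta$. These are distinct points of $\bH^2$, and so are linearly independent. Therefore $v(\rho)\le1$.
\end{proof}

The lemma depends only on the group and its meridian, so it holds for mirror images as well.

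\subsection{The proof of Theorem \ref{thm:sums}}\label{sub:sums}
Write $K=K_0\#K_1\#\cdots\#K_k$, where $K_1,\dots,K_k$ are torus knots as in the statement and $K_0$ may be trivial. The group $G$ is the free product of the groups $G_i$ of the summands, amalgamated along $\langle\mu\rangle$.

Fix $x\in\bH^2$. For $i\ge1$ let $\rho_i$ be the representation of Lemma \ref{lem:torus}, conjugated so that $\rho_i(\mu)=s_x$. Let $\rho_0$ be the abelian representation of $G_0$ with $\rho_0(\mu)=s_x$. For $\rho_0$, the module $V$ is the sum of the trivial module $\bR$ and two copies of the sign module $\bR_\varepsilon$. We have $Z_\mu(\bR)=0$, because $\mu$ generates $H_1(G_0)$. An element of $Z_\mu(\bR_\varepsilon)$ is a real Fox colouring of a planar diagram of $K_0$ which vanishes on one arc, and it is zero because the determinant of a knot is non-zero. Thus $v(\rho_0)=0$.

The $\rho_i$ combine to give a point reflection representation $\rho$ of $G$. A cocycle on $G$ vanishing on $\mu$ is the same thing as a family of cocycles on the $G_i$ vanishing on $\mu$. Consequently $u(\rho)=\sum u(\rho_i)$ and $v(\rho)=\sum v(\rho_i)$, so that
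\begin{equation}\label{eq:sum}
u(\rho)\ge2k\qquad\text{and}\qquad v(\rho)\le k.
\end{equation}
Theorem \ref{thm:bound} now gives $k\le3\gs(K)$ and $2k\le3\galt(K)$.
\qed

\subsection{The proof of Theorem \ref{thm:hyperbolic}}
We use the following consequence of Kawauchi's imitation theory. The knot $K^*$ below is a hyperbolic almost identical imitation of $K$, whose existence is proven in \cite{Kawauchi2}. The homomorphism is induced by the imitation map of exteriors, and its properties are established in \cite{Kawauchi1}.

\begin{theorem}[Kawauchi]\label{thm:kawauchi}
For each knot $K$, with group $G$, there is a hyperbolic knot $K^*$, with group $G^*$, and an epimorphism $\varphi\colon G^*\to G$ which has perfect kernel and takes a meridian to a meridian.
\end{theorem}

Let $K$ be the connected sum of $k$ copies of $T(3,7)$, and let $\rho$ be the representation constructed in \S\ref{sub:sums}. Take $K^*$ and $\varphi$ as in Theorem \ref{thm:kawauchi}. Then $\rho^*=\rho\circ\varphi$ is a point reflection representation of $G^*$, and the two modules associated to it are the pullbacks of $U$ and $V$.

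The kernel of $\varphi$ acts trivially on both modules. A cocycle on $G^*$ therefore restricts to a homomorphism from $\ker\varphi$ to an abelian group, which is zero since $\ker\varphi$ is perfect. So every cocycle on $G^*$ is pulled back from a unique cocycle on $G$. It follows that $u(\rho^*)=u(\rho)$ and $v(\rho^*)=v(\rho)$. By \eqref{eq:sum} and Theorem \ref{thm:bound}, $\gs(K^*)\ge k/3$ and $\galt(K^*)\ge2k/3$.
\qed

\section{The warping span}\label{sec:span}

In this section we prove Theorem \ref{thm:span}.

\begin{proof}[Proof of Theorem \ref{thm:span}]
Let $D$ be an oriented planar diagram with $c\ge1$ crossings. Colour its $2c$ edges alternately black and white along the knot. If each black edge has one over end and one under end, then all the white edges receive the same label, and the span is at most two. We modify $D$ to achieve this.

By Gauss' parity condition, the knot passes through an even number of crossings between its two visits to a given crossing $X$. Hence one strand $\sigma$ enters $X$ along a black edge, and the other strand $\tau$ leaves $X$ along a black edge. Call $X$ \emph{good} if $\sigma$ is the overpass, and \emph{bad} otherwise. If all crossings are good, each black edge starts at an underpass and ends at an overpass, as required.

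Suppose that $X$ is bad. The two black edges at $X$ lie on different strands, so they bound a corner. Within this corner, push $\sigma$ over $\tau$ by a Reidemeister II move. This creates crossings $X'$ and $X''$, where $X'$ is the one nearer to $X$. The strand $\sigma$ now passes over $X''$, over $X'$ and under $X$, in that order. The strand $\tau$ passes over $X$, under $X'$ and under $X''$.

The colouring extends to the new diagram, with the two edges joining $X$ to $X'$ black and the two edges joining $X'$ to $X''$ white. Each of the two new black edges has one over end and one under end. The old incoming black edge now ends at an overpass, and the old outgoing black edge starts at an underpass, just as at a good crossing. After this move has been made at every bad crossing, each black edge has one over end and one under end.

The same argument works with the roles of over and under interchanged, in which case we modify the good crossings. One of the two choices requires at most $c/2$ moves, and so gives a diagram with at most $2c$ crossings.

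Finally, a diagram of span at most one is alternating or has no crossings. Hence $\spn(K)=2$ when $K$ is not alternating.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C.~C. Adams, \emph{Toroidally alternating knots and links}, Topology \textbf{33} (1994), 353--369.

\bibitem{BGW} S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem{DFKLS} O.~T. Dasbach, D.~Futer, E.~Kalfagianni, X.-S. Lin and N.~W. Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B \textbf{98} (2008), 384--399.

\bibitem{Hayashi} C.~Hayashi, \emph{Links with alternating diagrams on closed surfaces of positive genus}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 113--128.

\bibitem{HP} J.~A. Howie and J.~S. Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2349--2397.

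\bibitem{Kawauchi1} A.~Kawauchi, \emph{An imitation theory of manifolds}, Osaka J. Math. \textbf{26} (1989), 447--464.

\bibitem{Kawauchi2} A.~Kawauchi, \emph{Almost identical imitations of $(3,1)$-dimensional manifold pairs}, Osaka J. Math. \textbf{26} (1989), 743--758.

\bibitem{Lowrance} A.~M. Lowrance, \emph{Alternating distances of knots and links}, Topology Appl. \textbf{182} (2015), 53--70.

\bibitem{Ozawa} M.~Ozawa, \emph{Non-triviality of generalized alternating knots}, J. Knot Theory Ramifications \textbf{15} (2006), 351--360.

\bibitem{Shimizu} A.~Shimizu, \emph{The warping polynomial of a knot diagram}, J. Knot Theory Ramifications \textbf{21} (2012), 1250124.

\bibitem{Turaev} V.~G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. \textbf{33} (1987), 203--225.

\end{thebibliography}

\end{document}
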